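\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\PHom}{PHom}
\DeclareMathOperator{\IHom}{IHom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\ec}{\check{\operatorname{e}}}
\newcommand{\fc}{\check{f}}
\newcommand{\dc}{\check{d}}
\newcommand{\dtc}{\check{\delta}}
\newcommand{\dv}{\underline{\dim}\,}

\begin{document}

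\title{Tropical $F$-polynomials by Counting Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fei's theorem that the tropical $F$-polynomial of a representation computes its Hom-dimension from a general presentation, once the weight is scaled.
The proof consists of one dimension count and an induction.
It uses no invariant theory, no auxiliary algebra and no canonical decomposition.
It works in any characteristic, and shows that every sufficiently large scaling factor will do.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=kQ/I$ be a finite-dimensional basic algebra.
The positive and negative parts of a weight vector $\delta\in\mb{Z}^{Q_0}$ determine two projective representations $P_+$ and $P_-$, and hence a space of presentations $\PHom(\delta)=\Hom(P_-,P_+)$ \cite{DF}.
For a representation $M$, a general presentation induces a linear map
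$$\Hom(P_+,M)\to\Hom(P_-,M).$$
Its kernel has dimension $\hom(\delta,M)$ and its cokernel has dimension $\e(\delta,M)$.
Injective presentations of weight $\dtc$ lead in the same way to numbers $\hom(M,\dtc)$ and $\ec(M,\dtc)$.
J.~Fei discovered that, after scaling the weight, all four numbers can be read off from the subrepresentations of $M$.

\begin{definition*}[\cite{F}]
The {\em tropical $F$-polynomial} of $M$ and its {\em dual} are
$$f_M(\delta)=\max_{L\subseteq M}\delta(\dv L)\qquad\text{and}\qquad \fc_M(\delta)=\max_{L\subseteq M}\delta(\dv M/L),$$
where $L$ runs over the subrepresentations of $M$.
\end{definition*}

\begin{theorem}[{\cite[Theorem 3.6]{F}}]\label{T:Fei}
Given $M$ and weight vectors $\delta,\dtc$, there are positive integers $n,\check n$ with
\begin{align*}
f_M(n\delta)&=\hom(n\delta,M), & \fc_M(-n\delta)&=\e(n\delta,M),\\
\fc_M(\check n\dtc)&=\hom(M,\check n\dtc), & f_M(-\check n\dtc)&=\ec(M,\check n\dtc).
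\end{align*}
Any positive multiple of such an $n$ works as well.
The least such $n$, say $m$, admits no nontrivial decomposition $m\delta=j\delta\oplus(m-j)\delta$, and it equals $1$ unless $\delta$ is wild.
\end{theorem}

We give a self-contained proof of all these assertions, and obtain slightly more.

\begin{theorem}[Theorem \ref{T:main}]
Theorem \ref{T:Fei} holds over an algebraically closed field of any characteristic.
If $\alpha=\dv M$, then $n$ and $\check n$ may be any positive integers not less than
$$c(\alpha):=\sum_{v\in Q_0}\left\lfloor \alpha(v)^2/4\right\rfloor.$$
\end{theorem}

The argument can be described in a few lines.
The inequality $f_M(n\delta)\leq\hom(n\delta,M)$ is immediate.
For the reverse inequality, counting the pairs $(d,\phi)$ with $\phi d=0$ in two ways gives (Lemma \ref{L:count})
$$\hom(n\delta,M)\leq\max_{\gamma}\big\{n\delta(\gamma)+\dim\Gr_\gamma(M)\big\},$$
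where $\Gr_\gamma(M)$ is the variety of $\gamma$-dimensional subrepresentations, and only nonempty ones are considered.
If $f_M(\delta)$ is attained only at $0$ or $M$, whose Grassmannians are points, then the right side is $nf_M(\delta)$ for large $n$.
If it is attained at some other $L$, we apply induction to $L$ and $M/L$.

\subsection*{Relation to Earlier Work}
The proof in \cite{F} is given in characteristic $0$.
It enlarges $A$ by a one-point extension and a one-point coextension in order to reach a semistable representation.
It then invokes King's criterion \cite{Ki} and the theorem that determinants span the semi-invariants \cite{DW,DZ,SV}.
The non-wild case rests on the canonical decomposition \cite[Theorem 4.4]{DF}.
Asai and Iyama \cite{AI} independently proved a version for torsion classes, also through semi-invariants.

A second route goes through the noncommutative rank of a matrix space \cite{FR,IQS,DM}, and was worked out for acyclic quivers by Huszar \cite{Hu}.
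It needs a reduction to the Kronecker quiver, followed by the theory of blow-ups, which in those papers draws on skew fields or on invariant theory.
In return it gives bounds on $n$ that, for fixed $\delta$, are linear in $\dim M$; see \cite{DM} and Iwamasa's recent refinement \cite{Iw}.
Our quadratic bound is a by-product, and we do not claim that it is sharp.

The two ideas we use have clear ancestors.
Lemma \ref{L:count} is the analogue for presentations of a count due to Schofield \cite{S} and Crawley-Boevey \cite{CB}.
The latter used it to find the asymptotics of generic Hom-dimensions for quivers without relations.
The part of the count that concerns surjections onto $M$ also appears in \cite[Lemma 2.2]{MP}.
The closest earlier argument is that of Belmans, Damiolini, Franzen, Hoskins, Makarova and Tajakka \cite[Section 4]{B+}, modelled on work of Esteves and Popa on vector bundles.
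For a semistable representation of a quiver without relations, they prove a Hom-vanishing by a dimension count on the stable factors of a Jordan--H\"older filtration.
The division into two cases is also the one in the Halmos--Vaughan proof of Hall's marriage theorem \cite{HV}.

The simplification here comes from two observations.
First, when the count is made on presentations it needs only the lifting property of $P_-$, so the relations of $A$ play no role.
Second, one can split $M$ along any subrepresentation attaining $f_M(\delta)$.
This treats all values of $f_M(\delta)$ together, so no reduction to the semistable case is needed, and the notion of stability does not enter the proof.

\subsection*{Organization}
Section \ref{S:GP} recalls the definitions concerning general presentations.
In Section \ref{S:main} we state Theorem \ref{T:main}, carry out the dimension count (Lemma \ref{L:count}), and prove the theorem.

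\subsection*{Notation and Conventions}
The field $k$ is algebraically closed, of arbitrary characteristic.
Representations are finite-dimensional, and $M(v)$ is the space of $M$ at the vertex $v$.
The indecomposable projective and injective representations at $v$ are $P_v$ and $I_v$.
We put $P(\beta)=\bigoplus_v P_v^{\oplus\beta(v)}$ and $I(\beta)=\bigoplus_v I_v^{\oplus\beta(v)}$.
Weights are paired with dimension vectors by the dot product.
The symbols $\hom$ and $\e$ stand for $\dim\Hom$ and $\dim\E$.

Varieties may be reducible.
Apart from the semicontinuity of rank and the dimension of a Grassmannian, the one fact we quote is the following standard one \cite[I.8]{Mu}:
if all fibres of a morphism of varieties $X\to Y$ have dimension at most $r$, then $\dim X\leq\dim Y+r$.

\section{Background on General Presentations}\label{S:GP}

\subsection{The Spaces $\Hom(d,M)$ and $\E(d,M)$}
For $\delta\in\mb{Z}^{Q_0}$ let $\delta_\pm=\max(\pm\delta,0)$, $P_\pm=P(\delta_\pm)$ and $\PHom(\delta)=\Hom(P_-,P_+)$.

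\begin{definition}[\cite{DF}]
For $d\in\PHom(\delta)$, the spaces $\Hom(d,M)$ and $\E(d,M)$ are given by the exact sequence
$$0\to\Hom(d,M)\to\Hom(P_+,M)\xrightarrow{\ \phi\mapsto\phi d\ }\Hom(P_-,M)\to\E(d,M)\to0.$$
Their minimal dimensions as $d$ varies are $\hom(\delta,M)$ and $\e(\delta,M)$.
\end{definition}

The minima are attained on a nonempty open subset of the vector space $\PHom(\delta)$.
Hence a general $d$ attains them for finitely many given representations at once.
The functor $\Hom(d,-)=\Hom(\Coker d,-)$ is left exact, and $\E(d,-)$ is right exact.
Since $\hom(P_\pm,M)=\delta_\pm(\dv M)$, we have
\begin{equation}\label{eq:euler}
\hom(d,M)-\e(d,M)=\delta(\dv M).
\end{equation}

Dually, let $\IHom(\dtc)=\Hom(I(\dtc_+),I(\dtc_-))$.
The numbers $\hom(M,\dtc)$ and $\ec(M,\dtc)$ are the minimal dimensions of the kernel and the cokernel of the map $\Hom(M,I(\dtc_+))\to\Hom(M,I(\dtc_-))$ induced by $\dc\in\IHom(\dtc)$.

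\subsection{Decompositions and Wild Weights}
\begin{definition}[\cite{DF}]
We write $\delta=\delta_1\oplus\delta_2$ if a general element of $\PHom(\delta)$ is isomorphic to $d_1\oplus d_2$ for some $d_i\in\PHom(\delta_i)$.
The weight $\delta$ is {\em wild} if $\E(d_1,\Coker d_2)\neq0$ for all $d_1,d_2\in\PHom(\delta)$.
\end{definition}

As $P_\pm$ are projective, $\E(d_1,\Coker d_2)$ is the cokernel of
\begin{equation}\label{eq:E}
\End(P_+)\oplus\End(P_-)\to\Hom(P_-,P_+),\qquad (a,b)\mapsto ad_1+d_2b.
\end{equation}
So it is the space of chain maps $d_1\to d_2[1]$ up to homotopy, denoted by $\E(d_1,d_2)$ in \cite{DF,F}.

\section{Tropical $F$-polynomials and Hom-dimensions}\label{S:main}

\subsection{The Main Theorem}
We begin with the formal part, which includes the easy inequality of \cite[Lemma 3.5]{F}.

\begin{lemma}\label{L:easy}
For any weight $\delta$ and any subrepresentation $L\subseteq M$ we have
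\begin{gather}
\hom(\delta,M)\leq\hom(\delta,L)+\hom(\delta,M/L),\label{eq:subadd}\\
\e(\delta,M)-\fc_M(-\delta)=\hom(\delta,M)-f_M(\delta)\geq0.\label{eq:defect}
\end{gather}
\end{lemma}
\begin{proof}
Take $d$ general for $L$, $M$ and $M/L$.
Left exactness of $\Hom(d,-)$ gives \eqref{eq:subadd}.
Together with \eqref{eq:euler} it also gives $\delta(\dv L)\leq\hom(d,L)\leq\hom(\delta,M)$, which is the inequality in \eqref{eq:defect}.
The equality follows from \eqref{eq:euler}, because $f_M(\delta)-\fc_M(-\delta)=\delta(\dv M)$ by definition.
\end{proof}

\begin{theorem}\label{T:main}
Let $M$ be a representation of dimension vector $\alpha$, and let $\delta,\dtc\in\mb{Z}^{Q_0}$.
\begin{enumerate}
\item For every positive integer $n\geq c(\alpha)$,
\begin{equation}\label{eq:main}
f_M(n\delta)=\hom(n\delta,M)\quad\text{and}\quad \fc_M(-n\delta)=\e(n\delta,M).
\end{equation}
\item For every positive integer $n\geq c(\alpha)$,
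$$\fc_M(n\dtc)=\hom(M,n\dtc)\quad\text{and}\quad f_M(-n\dtc)=\ec(M,n\dtc).$$
\item If \eqref{eq:main} holds for a positive integer $n$, then it holds for all positive multiples of $n$.
\item Let $m$ be the least positive integer for which \eqref{eq:main} holds. Then there is no decomposition $m\delta=j\delta\oplus(m-j)\delta$ with $0<j<m$.\footnote{The values $j=0,m$ give the trivial decomposition. For $\delta\neq0$ no other integer $j$ can occur, since the projective terms of the two summands would be too large.}
\item If $\delta$ is not wild, then $m=1$.
\end{enumerate}
\end{theorem}

The next statement is the one that \cite{F} imports from invariant theory.
For us it is the special case $f_M(\delta)=\delta(\alpha)=0$ of part (1).

\begin{corollary}
Suppose that $\delta(\alpha)=0$ and $\delta(\dv L)\leq0$ for all $L\subseteq M$.
Then for every positive integer $n\geq c(\alpha)$, a general $d\in\PHom(n\delta)$ satisfies $\Hom(d,M)=\E(d,M)=0$.
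\end{corollary}

\subsection{A Dimension Count}
Let $\alpha=\dv M$.
The subrepresentations of $M$ of dimension vector $\gamma$ form a closed subvariety $\Gr_\gamma(M)$ of the product of Grassmannians $\prod_v\Gr(\gamma(v),M(v))$. Thus
\begin{equation}\label{eq:Gr}
\dim\Gr_\gamma(M)\leq\sum_v\gamma(v)\big(\alpha(v)-\gamma(v)\big)\leq c(\alpha).
\end{equation}

\begin{lemma}\label{L:count}
For any weight $\delta$, there is a subrepresentation of $M$ whose dimension vector $\gamma$ satisfies
$$\hom(\delta,M)\leq\delta(\gamma)+\dim\Gr_\gamma(M).$$
\end{lemma}
\begin{proof}
Put $H=\PHom(\delta)$ and
$$Z=\{(d,\phi)\in H\times\Hom(P_+,M)\mid \phi d=0\}.$$
Over a nonempty open subset of $H$ this is a vector bundle of rank $\hom(\delta,M)$, so $\dim Z\geq\dim H+\hom(\delta,M)$.

The finitely many locally closed sets $V_\gamma=\{\phi\mid\dv\Img\phi=\gamma\}$ partition $\Hom(P_+,M)$.
Choose $\gamma$ so that the preimage $Z_\gamma$ of $V_\gamma$ in $Z$ has dimension $\dim Z$, and consider the morphisms
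$$Z_\gamma\to V_\gamma\to\Gr_\gamma(M),\qquad (d,\phi)\mapsto\phi\mapsto\Img\phi.$$
The fibre of the second one over $L$ lies in $\Hom(P_+,L)$, which has dimension $\delta_+(\gamma)$.
The fibre of the first one over a map $\phi$ with image $L$ is the kernel of
$$H\to\Hom(P_-,L),\qquad d\mapsto\phi d.$$
This linear map is onto, because $P_-$ is projective and $\phi:P_+\to L$ is onto.
So its kernel has dimension $\dim H-\delta_-(\gamma)$. Altogether,
$$\dim H+\hom(\delta,M)\leq\dim Z_\gamma\leq\dim\Gr_\gamma(M)+\delta_+(\gamma)+\dim H-\delta_-(\gamma).\qedhere$$
\end{proof}

\begin{example}
The lemma is exact for \cite[Example 3.7]{F}, where scaling is really needed.
Let $Q$ have three arrows $1\to2$, acting on $M(1)=M(2)=k^3$ by a basis of the alternating matrices, and let $\delta=(1,-1)$.
A line in $M(1)$ generates a plane in $M(2)$, and a plane generates all of $M(2)$.
So $\delta(\gamma)\leq-1$ for each subrepresentation other than $0$ and $M$, and each nonempty $\Gr_\gamma(M)$ is a point or $\mb{P}^2$.
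Lemma \ref{L:count} gives $\hom(n\delta,M)\leq\max(0,2-n)$.
Equality holds for all $n\geq1$, since an alternating $3\times3$ matrix is singular.
\end{example}

\subsection{Proof of Theorem \ref{T:main}}
By \eqref{eq:defect} and $f_M(n\delta)=nf_M(\delta)$, the two equalities \eqref{eq:main} are together equivalent to
\begin{equation}\label{eq:goal}
\hom(n\delta,M)\leq nf_M(\delta).
\end{equation}

\begin{proof}[Proof of {\rm(1)}]
We prove \eqref{eq:goal} by induction on $\dim M$.

Suppose first that $\delta(\dv L)=f_M(\delta)$ for some subrepresentation $L\neq0,M$.
No subrepresentation of $L$, and none containing $L$, has a larger value of $\delta$.
So $f_L(\delta)=f_M(\delta)$ and $f_{M/L}(\delta)=0$.
Since $c$ is monotone, the induction hypothesis applies to $L$ and $M/L$ with the same $n$, and \eqref{eq:subadd} gives
$$\hom(n\delta,M)\leq\hom(n\delta,L)+\hom(n\delta,M/L)\leq nf_M(\delta).$$

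Otherwise $\delta(\dv L)\leq f_M(\delta)-1$ for all $L\neq0,M$. This case includes the base of the induction.
Let $\gamma$ be given by Lemma \ref{L:count} for the weight $n\delta$.
If $\gamma$ is $0$ or $\alpha$, then $\Gr_\gamma(M)$ is a point, and $\hom(n\delta,M)\leq n\delta(\gamma)\leq nf_M(\delta)$.
If not, then \eqref{eq:Gr} gives
$$\hom(n\delta,M)\leq n\big(f_M(\delta)-1\big)+c(\alpha)\leq nf_M(\delta).\qedhere$$
\end{proof}

\begin{proof}[Proof of {\rm(2)}]
The vector space dual $(-)^*$ identifies $\IHom(\dtc)$ with the space $\PHom(\dtc)$ of the opposite algebra.
This gives $\hom(M,n\dtc)=\hom(n\dtc,M^*)$ and $\ec(M,n\dtc)=\e(n\dtc,M^*)$.
Duality also exchanges subrepresentations and quotients, so $\fc_M=f_{M^*}$ and $f_M=\fc_{M^*}$.
Now apply (1) to $M^*$.
\end{proof}

\begin{proof}[Proof of {\rm(3)} and {\rm(4)}]
If $d\in\PHom(n\delta)$ has $\hom(d,M)=nf_M(\delta)$, then $d^{\oplus j}\in\PHom(jn\delta)$ has $\hom(d^{\oplus j},M)=jnf_M(\delta)$. This proves (3).

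If $m\delta=j\delta\oplus(m-j)\delta$ with $0<j<m$, write a general $d\in\PHom(m\delta)$ as $d_1\oplus d_2$ accordingly.
By \eqref{eq:defect},
$$mf_M(\delta)=\hom(d_1,M)+\hom(d_2,M)\geq\hom(j\delta,M)+(m-j)f_M(\delta).$$
So \eqref{eq:goal} holds for $j$, contrary to the minimality of $m$.
\end{proof}

The last part adapts the usual torsion-class argument for a rigid presentation (see, e.g., \cite[Proposition 5.6]{Cao}).

\begin{proof}[Proof of {\rm(5)}]
Since $\delta$ is not wild, \eqref{eq:E} is onto for some pair $(d_1,d_2)$, and surjectivity is an open condition on $d_2$.
Hence $\e(\delta,\Coker d)=0$ for general $d\in\PHom(\delta)$.
Let $L\subseteq M$ be maximal among the subrepresentations with $\e(\delta,L)=0$, and choose $d$ with $\e(\delta,\Coker d)=0$ and $\E(d,L)=0$.

For any $\phi:\Coker d\to M$, the subrepresentation $L+\Img\phi$ is a quotient of $L\oplus\Coker d$.
A general $d'\in\PHom(\delta)$ has $\E(d',L\oplus\Coker d)=0$, so $\e(\delta,L+\Img\phi)=0$ by right exactness.
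The maximality of $L$ forces $\Img\phi\subseteq L$.
Therefore $\Hom(d,M)=\Hom(d,L)$, and by \eqref{eq:euler}
$$\hom(\delta,M)\leq\hom(d,L)=\delta(\dv L)\leq f_M(\delta).$$
This is \eqref{eq:goal} for $n=1$.
\end{proof}

The duality used for (2) also carries (3)--(5) over to injective presentations.

\begin{thebibliography}{99}

\bibitem{AI} S. Asai and O. Iyama, \emph{Semistable torsion classes and canonical decompositions in Grothendieck groups}, arXiv:2112.14908.

\bibitem{B+} P. Belmans, C. Damiolini, H. Franzen, V. Hoskins, S. Makarova and T. Tajakka, \emph{Projectivity and effective global generation of determinantal line bundles on quiver moduli}, arXiv:2210.00033.

\bibitem{Cao} P. Cao, \emph{Newton polytopes in cluster algebras and $\tau$-tilting theory}, arXiv:2602.07929.

\bibitem{CB} W. Crawley-Boevey, \emph{On homomorphisms from a fixed representation to a general representation of a quiver}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1909--1919.

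\bibitem{DF} H. Derksen and J. Fei, \emph{General presentations of algebras}, Adv. Math. \textbf{278} (2015), 210--237.

\bibitem{DM} H. Derksen and V. Makam, \emph{Polynomial degree bounds for matrix semi-invariants}, Adv. Math. \textbf{310} (2017), 44--63.

\bibitem{DW} H. Derksen and J. Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. \textbf{13} (2000), 467--479.

\bibitem{DZ} M. Domokos and A. N. Zubkov, \emph{Semi-invariants of quivers as determinants}, Transform. Groups \textbf{6} (2001), 9--24.

\bibitem{F} J. Fei, \emph{Tropical $F$-polynomials and general presentations}, J. London Math. Soc. (2) \textbf{107} (2023), 2079--2120.

\bibitem{FR} M. Fortin and C. Reutenauer, \emph{Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank}, S\'em. Lothar. Combin. \textbf{52} (2004), Art. B52f.

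\bibitem{HV} P. R. Halmos and H. E. Vaughan, \emph{The marriage problem}, Amer. J. Math. \textbf{72} (1950), 214--215.

\bibitem{Hu} A. Huszar, \emph{Non-commutative rank and semi-stability of quiver representations}, arXiv:2111.00039.

\bibitem{IQS} G. Ivanyos, Y. Qiao and K. V. Subrahmanyam, \emph{Non-commutative Edmonds' problem and matrix semi-invariants}, Comput. Complexity \textbf{26} (2017), 717--763.

\bibitem{Iw} Y. Iwamasa, \emph{Blow-up size for the noncommutative rank of linear symbolic matrices with low-rank coefficients}, arXiv:2611.31963.

\bibitem{Ki} A. D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford (2) \textbf{45} (1994), 515--530.

\bibitem{MP} K. Mousavand and C. Paquette, \emph{A proof of the Second brick-Brauer-Thrall Conjecture for $E$-infinite algebras}, arXiv:2609.31417.

\bibitem{Mu} D. Mumford, \emph{The Red Book of Varieties and Schemes}, Lecture Notes in Math. 1358, Springer, 1988.

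\bibitem{S} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. (3) \textbf{65} (1992), 46--64.

\bibitem{SV} A. Schofield and M. Van den Bergh, \emph{Semi-invariants of quivers for arbitrary dimension vectors}, Indag. Math. (N.S.) \textbf{12} (2001), 125--138.

\end{thebibliography}

\end{document}
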